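# Sharp Delay Bounds for Asynchronous Proximal SAGA

Claude

*Autonomous unpublished manuscript*

## Abstract

Lock-free methods let many cores update one parameter vector, at the price of working with outdated values. For composite objectives, Pedregosa, Leblond and Lacoste-Julien (2017) proved that ProxASAGA keeps its sequential rate when the delay $\tau$ is $O(1/\sqrt\Delta)$, where $\Delta$ measures the sparsity of the data. They asked whether sparsity can be dispensed with. We determine the exact range up to constants. ProxASAGA keeps its sequential rate when $\tau\Delta\le 1/25$, and when $\tau\Delta\ge1$ it can fail to converge for every step size. With damped writes it needs $O\big((n+\kappa(1+\tau\Delta))\log(1/\varepsilon)\big)$ iterations for all $\tau$ and $\Delta$, and no choice of its parameters gives a better rate. In particular, the damped method has a linear speedup on dense, well-conditioned problems. We then drop the usual assumption that cores read the whole memory before they sample. The same complexity holds with high probability up to logarithmic factors, and some dependence on the dimension becomes unavoidable.

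## 1 Introduction

Since Hogwild (Niu et al., 2011), a standard way to use a multi-core machine for stochastic optimization has been to let all cores work on shared memory without locks. The main theoretical question is how many iterations may overlap before convergence slows down. We study it for

$$\min_{x\in\mathbb R^p}\ f(x)+h(x),\qquad f=\frac1n\sum_{i=1}^n f_i. \tag{OPT}$$

Each $f_i$ is convex and $L$-smooth, $f$ is $\mu$-strongly convex, and $\kappa=L/\mu$. The penalty $h(x)=\sum_{B\in\mathcal B}h_B([x]_B)$ is proper, closed, convex and separable over a partition $\mathcal B$ of the coordinates into blocks.

Pedregosa, Leblond and Lacoste-Julien (2017), cited below as PLL, introduced ProxASAGA, a lock-free sparse version of SAGA (Defazio et al., 2014) for this problem. Let $\tau$ bound the overlap between iterations, and let $\Delta$ be the largest fraction of samples that touch one block. Their Theorem 2 gives the sequential rate when $\tau\le1/(10\sqrt\Delta)$. They left open whether a speedup is possible without sparsity, as it is for smooth objectives.

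**Contributions.** In §2 we show that the relevant quantity is $\tau\Delta$.

- ProxASAGA has a linear speedup for $\tau\le1/(25\Delta)$, a quadratically larger range. For $\tau\ge1/\Delta$ no step size guarantees convergence, so the open question has a negative answer for the original algorithm.
- The answer becomes positive when writes are damped. The best rate factor is then $\Theta\big(1/(n+\kappa(1+\tau\Delta))\big)$ for all $n,\kappa,\Delta,\tau$. For $h=0$ the upper bound applies to ASAGA and enlarges its known speedup range.

In §3 we treat the order of operations used in practice, where a core samples first and reads only the coordinates it needs. We recover the same rate up to logarithms, and we prove that a dimension-free version is false.

### 1.1 Related work

**Asynchronous variance reduction.** Our analysis uses the perturbed iterates of Mania et al. (2017), as refined by Leblond et al. (2017, 2018) for ASAGA. Zhou et al. (2021) accelerate the smooth case. Their method has a better dependence on $\kappa$, and the same speedup range as ASAGA. Joulani et al. (2019) and Gu et al. (2020) give other asynchronous methods for composite problems.

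| Method | Objective | Order | Linear speedup for $\tau$ of order |
|---|---|---|---|
| ASAGA; Zhou et al. | smooth | read first | $\min\{n,\ \Delta^{-1/2}\max\{1,n/\kappa\}\}$ |
| ProxASAGA (PLL) | composite | read first | $\Delta^{-1/2}$ |
| ProxASAGA (this work) | composite | read first | $\Delta^{-1}$, sharp |
| Damped (this work) | composite | read first | $\Delta^{-1}\max\{1,n/\kappa\}$, sharp |
| Damped (this work) | composite | sample first | as above, up to logarithms |

**Removing the square root.** Stich et al. (2021) obtained the range $\tau=O(1/\Delta)$ for smooth SGD, using the fact that sparse gradients have large variance. Feyzmahdavian and Johansson (2023) made a similar quadratic improvement for the coordinate method ARock. Carson and Ma (2026) treat linear systems by splitting the stale updates into a conditional mean and a martingale, under a schedule independent of the samples. We use the same splitting, but apply it to the absolute values of the updates, so the schedule may depend on the samples. Damped writes are the relaxation step of ARock (Peng et al., 2016). Refreshing the memory at random appears in Davis (2016).

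**On the independence assumption.** The analyses of ASAGA and ProxASAGA require the sampled index to be independent of the values read, which the implemented algorithms do not ensure. Zhou et al. (2021) note that it was not known how to avoid this assumption. It has been removed for coordinate descent by Cheung et al. (2018a), and Alistarh et al. (2018) analyze SGD against an adaptive scheduler. Our counterexample in §3 shares with Cheung et al. (2018b) the idea of a scheduler that chooses which pending updates a read will miss.

### 1.2 Definitions and notations

Let $S_i$ be the set of coordinates on which $\nabla f_i$ is not identically zero. Let $T_i$ be the set of blocks that meet $S_i$, and $P_i$ the projection onto these blocks. Following PLL, put

$$n_B=|\{i:B\in T_i\}|,\qquad d_B=\frac n{n_B},\qquad \Delta=\max_B\frac{n_B}n,\qquad \varphi_i(x)=\sum_{B\in T_i}d_Bh_B([x]_B).$$

The diagonal matrix $D$ equals $d_B$ on block $B$, and $D_i=P_iD$. We always have $\kappa\Delta\ge1$ (Lemma 1). The gradient mapping is

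$$g(x,v,i)=\tfrac1\gamma\big(x-\operatorname{prox}_{\gamma\varphi_i}(x-\gamma v)\big).$$

It is supported in $T_i$ whenever $v$ is.

We write $x^*$ for the solution of (OPT), $\alpha_i^*=\nabla f_i(x^*)$, and $|y|$ for the vector of absolute values of $y$. Inequalities between vectors are coordinatewise. The initial memory $\alpha_i^0$ is supported in $S_i$, and

$$C_0=\|x_0-x^*\|^2+\frac1{5L^2}\sum_{i=1}^n\|\alpha_i^0-\alpha_i^*\|^2 .$$

A method has *rate factor* $\rho$ if its error after $t$ iterations is $O((1-\rho)^t)$. It has a *linear speedup* if $\rho=\Omega(1/(n+\kappa))$, the sequential rate.

## 2 Damped ProxASAGA

The algorithm has a step size $\gamma$, a damping factor $\eta$ and a memory rate $\pi$.

> **Algorithm 1 (read first).** The variables $x,\alpha_1,\dots,\alpha_n$ are shared. Each core repeats:
> 1. Read $x$ and $\alpha$ without locks, obtaining $\hat x$ and $\hat\alpha$.
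> 2. Draw $i$ uniformly from $\{1,\dots,n\}$, and an independent coin $\epsilon\sim\mathrm{Bernoulli}(\pi)$.
> 3. Compute $v=\nabla f_i(\hat x)-\hat\alpha_i+D_i\,\frac1n\sum_j\hat\alpha_j$ and $g=g(\hat x,v,i)$.
> 4. Add $-\eta\gamma g$ to $x$, atomically in each coordinate. If $\epsilon=1$, overwrite $\alpha_i$ with $\nabla f_i(\hat x)$ on $S_i$.

For $\eta=\pi=1$ this is Algorithm 1 of PLL. For $h=0$ and $\pi=1$ it is ASAGA with step size $\eta\gamma$. We take $\pi<1$ only when $\tau>n$.

### 2.1 Analysis framework

**Scheduler.** A scheduler orders all single-coordinate reads and writes, respecting the order of the numbered steps within each iteration. It may use everything that has already happened, including indices and values, but not future draws.

**Labeling.** Iterations are numbered $t=0,1,\dots$ in the order of their draws. For Algorithm 1 this is the "after read" labeling of Leblond et al. (2017). Let $\mathcal F_t$ be the history just before draw $t$, so that the draw is independent of $\mathcal F_t$. In Algorithm 1, the reads $\hat x_t$ and $\hat\alpha^t$ are $\mathcal F_t$-measurable.

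**Bounded overlap.** If $u<t-\tau$, then iteration $u$ ends before iteration $t$ starts.

**Virtual iterates.** Put $x_{t+1}=x_t-\eta\gamma g_t$. In a run of $t$ iterations, $x_t$ is the final content of the shared vector. In Algorithm 1, bounded overlap gives

$$|\hat x_t-x_t|\le\eta\gamma\sum_{u=(t-\tau)_+}^{t-1}|g_u| . \tag{1}$$

### 2.2 Analysis

**Theorem 1 (Convergence).** *Let $\gamma=a/L$ with $0<a\le1/20$. Let $0<\eta\le1$ satisfy $\eta\tau\Delta\le1/25$, and let $\pi=n/\max\{n,\tau\}$. Put $\rho=\frac13\min\{\frac1n,\frac{\eta a}\kappa\}$. Then, for every scheduler, Algorithm 1 satisfies*

$$\mathbb E\|x_t-x^*\|^2\le(1-\rho)^tC_0,\qquad \mathbb E\|\hat x_t-x^*\|^2\le\frac{3\kappa}{\eta a}(1-\rho)^tC_0 .$$

If $\tau\Delta\le1/25$, we can take $\eta=\pi=1$. The hypothesis of PLL implies $\tau\Delta\le\tau^2\Delta\le1/100$, so Theorem 1 contains their Theorem 2. None of the parameters depends on $\mu$.

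**Theorem 2 (Lower bounds).** *Let $n\ge2$, $\Delta\in\{\frac1n,\frac2n,\dots,1\}$, $\kappa\ge1/\Delta$ and $\tau\ge0$. There are quadratics $f_i$ on $\mathbb R^3$ with these parameters, and an initialization, such that the following hold for Algorithm 1 with any $\gamma,\eta>0$ and $\pi\in(0,1]$.*

*(i) Suppose $\eta(1+\tau\Delta)\ge2$. With $h$ the indicator of a coordinate plane, some schedule gives $\mathbb E\|\hat x_t-x^*\|^2\ge1$ for all $t$. If $\eta(1+\tau\Delta)>2$, this error tends to infinity.*

*(ii) With $h=0$, some schedule gives, for all $t$,*

$$\mathbb E\|\hat x_t-x^*\|^2\ge\frac1{n^2}\exp\Big(-\frac{12\,t}{n+\kappa(1+\tau\Delta)}\Big).$$

With $a=1/20$ and the largest admissible $\eta$, Theorem 1 gives $1/\rho=3\max\{n,\,20\kappa,\,500\kappa\tau\Delta\}$. The two theorems therefore match.

**Corollary 1 (Speedup).** *In the worst case over problems and schedulers:*

*(a) ProxASAGA ($\eta=\pi=1$) has a linear speedup if $\tau\Delta\le1/25$. If $\tau\Delta\ge1$, it fails to converge in mean square for every step size.*

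*(b) The best rate factor of Algorithm 1 is $\Theta\big(1/(n+\kappa(1+\tau\Delta))\big)$. It has a linear speedup if and only if $\tau=O(\Delta^{-1}\max\{1,n/\kappa\})$. For dense data this includes $\tau=O(n/\kappa)$.*

**Remark.** The failure in (a) already occurs with two cores and an $\ell_1$ penalty. Take $f_i(x)=x^2/2$ and $h(x)=|x|$ on $\mathbb R$, with $\alpha^0=0$ and $0<|x_0|\le\gamma/(1+3\gamma)$. In each round, let both cores read and then both write. By induction $|v|\le3|x_0|$, so the proximal operator returns $0$ and each core subtracts $x$. Every round maps $x$ to $-x$. A smaller step size does not shrink this jump, whereas damping does.

Theorem 1 is proved in Appendix B and Theorem 2 in Appendix C.

## 3 Sampling before reading

Algorithm 1 reads all of the memory at each iteration, only to make $i_t$ independent of $\hat x_t$. The next version has a cost proportional to the number of coordinates in $T_i$.

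> **Algorithm 2 (sample first).** The variables $x,\alpha_1,\dots,\alpha_n,s$ are shared, with $s=\frac1n\sum_j\alpha_j^0$ initially. Each core repeats:
> 1. Draw $i$ uniformly from $\{1,\dots,n\}$.
> 2. Read $x$, $\alpha_i$ and $s$ on $T_i$ without locks, obtaining $\hat x,\hat\alpha_i,\hat s$.
> 3. Compute $\delta=\nabla f_i(\hat x)-\hat\alpha_i$, $v=\delta+D_i\hat s$ and $g=g(\hat x,v,i)$.
> 4. Atomically in each coordinate, add $-\eta\gamma g$ to $x$, $\pi\delta$ to $\alpha_i$, and $\frac\pi n\delta$ to $s$.

This is the implemented algorithm of PLL with damped, additive writes. Additive writes keep $s$ equal to the average of the table, up to pending updates, even when two cores hold the same index. We keep the scheduler, labeling and overlap assumption of §2.1. A read may now depend on the core's own index and on later ones, so $v$ is biased.

**Theorem 3 (Convergence without independence).** *There is an absolute constant $c\in(0,1)$ with the following property. Let $J,K\ge1$ be integers with $K\ge\tau\Delta$. Run $N$ iterations of Algorithm 2 with*

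$$\gamma=\frac1{20L},\qquad\eta=\frac cK,\qquad\pi=\frac{cn}{\max\{nJ,\kappa K\}},$$

*and put $\rho=c^2/\max\{nJ,\kappa K\}$. There is an event $\Omega$, depending only on the indices, such that for every scheduler*

$$\mathbb E\big[\mathbf 1_\Omega\|x_N-x^*\|^2\big]\le(1-\rho)^N(J+\kappa)C_0,\qquad \mathbb P(\Omega^c)\le Np\Big(\frac{6\tau\Delta}K\Big)^K+Nn\Big(\frac{6\tau}{nJ}\Big)^J .$$

**Corollary 2 (Speedup).** *Let $0<\zeta<1/2$ and $\Lambda=\lceil\log_2((n+p)N/\zeta)\rceil$. Take $K=\lceil12\tau\Delta\rceil+\Lambda$ and $J=\lceil12\tau/n\rceil+\Lambda$. With probability at least $1-2\zeta$,*

$$\|x_N-x^*\|^2\le(1-\rho)^N(J+\kappa)C_0/\zeta,\qquad\text{where}\quad 1/\rho=O\big((n+\kappa)\Lambda+\kappa\tau\Delta\big).$$

This follows from $\mathbb P(\Omega^c)\le\zeta$, Markov's inequality and $\tau\le\kappa\tau\Delta$. The logarithm disappears if $\tau\le\Delta^{-\nu}$ for a fixed $\nu<1$ and $n,p,N,1/\zeta$ are polynomial in $1/\Delta$, because constant $J$ and $K$ then suffice.

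One would like the dimension-free rate of Theorem 1 to hold for Algorithm 2 as well. It does not.

**Theorem 4 (The dimension matters).** *Let $n\ge2$ and $80\log_2n\le\tau\le n$. There is a quadratic problem with $h=0$, $\Delta=(\tau-1)/n$, $\kappa\le4n$ and $p\le n^{\tau+2}$, and an initialization, with the following property. If $\eta\gamma L\ge80\log_2(n)/\tau$, then some scheduler makes the iterates of Algorithm 2 unbounded, for every $\pi$ and every sequence of indices.*

For example, take $\eta=1$, $\gamma=1/(36L)$ and $\tau=\lceil2880\log_2n\rceil$. The method diverges although $\tau\sqrt\Delta\to0$ as $n\to\infty$. The proof does not use the form of the memory update, so the same holds for the implemented algorithm of PLL when the scheduler may order its reads.

Smaller steps do not restore the rate. Under the sequential schedule, started from a bottom eigenvector of $\nabla^2f$, we have $\mathbb Ex_t=(1-\eta\gamma\mu)^tx_0$. So any tuning that converges on this problem for all schedulers and initializations has

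$$1/\rho=\Omega(\kappa\tau/\log n)=\Omega(\kappa\log p/\log^2n).$$

Taking $\tau\le\sqrt n$, so that $\tau\Delta\le1$, shows that the term $\kappa\log p$ in Corollary 2 is necessary up to a factor $\log^2n$.

Theorems 3 and 4 are proved in Appendices D and E.

## 4 Conclusion and future work

The product $\tau\Delta$ governs asynchronous proximal SAGA. The original method is stable only while this product is bounded, and the damped method has complexity $n+\kappa(1+\tau\Delta)$. Sampling before reading costs logarithmic factors, and the dependence on the dimension cannot be removed.

Some gaps remain. We locate the stability threshold of ProxASAGA only between $\tau\Delta=1/25$ and $\tau\Delta=1$. Theorem 3 holds with high probability, needs a bound on $\kappa$, and does not cover $\eta=\pi=1$. Our lower bounds concern Algorithms 1 and 2 under worst-case schedules, and do not apply to accelerated methods.

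## Appendix A. Basic properties

Let $B_\phi(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle$. For convex $L$-smooth $\phi$ we have (Nesterov, 2004, Theorem 2.1.5)

$$\tfrac1{2L}\|\nabla\phi(x)-\nabla\phi(y)\|^2\le B_\phi(x,y)\le\tfrac L2\|x-y\|^2. \tag{2}$$

Also $\langle\nabla\phi(x)-\nabla\phi(y),x-y\rangle=B_\phi(x,y)+B_\phi(y,x)$, which is therefore at least $\frac1L\|\nabla\phi(x)-\nabla\phi(y)\|^2$.

In Lemmas 1 and 2, the index $i$ is uniform and all vectors are fixed. Lemmas 2 and 3 are versions of Lemmas 8 and 7 of PLL.

**Lemma 1.** *Every block satisfies $1/\Delta\le d_B\le\kappa$. Moreover $\mathbb ED_i=I$, $\mathbb E\|P_iy\|^2\le\Delta\|y\|^2$, and $\mathbb E\|D_iy\|^2=\langle y,Dy\rangle\le\kappa\|y\|^2$.*

*Proof.* If $z$ is supported on $B$, only the $n_B$ functions with $B\in T_i$ vary along $z$. Hence $\mu\|z\|^2\le\langle\nabla f(z)-\nabla f(0),z\rangle\le\frac{n_B}nL\|z\|^2$, which gives $d_B\le\kappa$. The rest follows from $\mathbb P(B\in T_i)=1/d_B\le\Delta$. ∎

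**Lemma 2.** *Let $z_j$ be supported in $T_j$ for each $j$, and let $\bar z$ be their average. Then $e=z_i-D_i\bar z$ satisfies $\mathbb Ee=0$ and $\mathbb E\|e\|^2\le\mathbb E\|z_i\|^2$.*

*Proof.* The mean is zero because $\mathbb ED_i=I$. Both $\mathbb E\langle z_i,D_i\bar z\rangle$ and $\mathbb E\|D_i\bar z\|^2$ equal $\langle\bar z,D\bar z\rangle$. So $\mathbb E\|e\|^2=\mathbb E\|z_i\|^2-\langle\bar z,D\bar z\rangle$. ∎

**Lemma 3 (One step).** *Let $x,\hat x$ be arbitrary, let $v$ be supported in $T_i$, and let $0<\eta\le1$. Put $g=g(\hat x,v,i)$, $w=v-D_i\nabla f(x^*)$ and $x^+=x-\eta\gamma g$. Then*

$$\frac{\|x^+-x^*\|^2-\|x-x^*\|^2}{\eta\gamma}\le-2\langle w,\hat x-x^*\rangle+2\gamma\|w\|^2-\frac\gamma2\|g\|^2+2\langle g,\hat x-x\rangle .$$

*Proof.* The definition of the proximal operator gives $g-v\in\partial\varphi_i(\hat x-\gamma g)$. Optimality of $x^*$ and block separability give $-D_i\nabla f(x^*)\in\partial\varphi_i(x^*)$. By monotonicity, $\langle g-w,\hat x-\gamma g-x^*\rangle\ge0$. With $\langle w,g\rangle\le\|w\|^2+\frac14\|g\|^2$, this yields

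$$\langle g,\hat x-x^*\rangle\ge\langle w,\hat x-x^*\rangle+\tfrac34\gamma\|g\|^2-\gamma\|w\|^2 .$$

The left side of the lemma equals $-2\langle g,\hat x-x^*\rangle+2\langle g,\hat x-x\rangle+\eta\gamma\|g\|^2$. Substitute and use $\eta\le1$. ∎

Below, $q_t=\nabla f_{i_t}(\hat x_t)-\alpha_{i_t}^*$, $w_t=v_t-D_{i_t}\nabla f(x^*)$ and $\theta=1/(1-\rho)$. Over a finite horizon these vectors take finitely many values, so all expectations are finite.

## Appendix B. Proof of Theorem 1

### B.1 Proof outline

Lemma 3 provides a negative term in $\|g_t\|^2$, which must absorb the error $\langle g_t,\hat x_t-x_t\rangle$. PLL bound this error one pair of iterations at a time and obtain the coefficient $\tau\sqrt\Delta$. We first bound the whole sum of stale updates (Lemma 4), and obtain $\sqrt{\tau\Delta}+\tau\Delta$. Damping multiplies this coefficient by $\eta$. Lemma 5 controls the memory, and a weighted sum over $t$ finishes the proof.

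### B.2 Detailed proof

Let $m=n/\pi=\max\{n,\tau\}$, and define

$$E_t=\mathbb E\|x_t-x^*\|^2,\quad R_t=\mathbb E\|\hat x_t-x_t\|^2,\quad G_t=\mathbb E\|g_t\|^2,\quad Q_t=\mathbb E\|q_t\|^2,$$

$$H_t=\frac1n\sum_j\mathbb E\|\hat\alpha_j^t-\alpha_j^*\|^2,\qquad M_t=\mathbb E\langle\nabla f(\hat x_t)-\nabla f(x^*),\hat x_t-x^*\rangle .$$

Since $i_t$ is independent of $\hat x_t$, inequality (2) and strong convexity give

$$Q_t\le LM_t,\qquad\mu\,\mathbb E\|\hat x_t-x^*\|^2\le M_t. \tag{3}$$

**Lemma 4 (Staleness).** $R_t\le\eta^2\gamma^2(1+\sqrt{\tau\Delta})^2\sum_{u=(t-\tau)_+}^{t-1}G_u$.

*Proof.* Put $\bar g_u=\mathbb E[\,|g_u|\mid\mathcal F_u]$. Given $\mathcal F_u$, each coordinate of $g_u$ is nonzero with probability at most $\Delta$. By Cauchy–Schwarz in each coordinate, $\mathbb E\|\bar g_u\|^2\le\Delta G_u$. Summing over the at most $\tau$ indices in (1),

$$\mathbb E\Big\|\sum_u\bar g_u\Big\|^2\le\tau\Delta\sum_uG_u .$$

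The vector $g_u$ is $\mathcal F_{u+1}$-measurable, so the vectors $|g_u|-\bar g_u$ are martingale differences. Hence

$$\mathbb E\Big\|\sum_u(|g_u|-\bar g_u)\Big\|^2\le\sum_uG_u .$$

Now use (1) and the triangle inequality in $L^2$. ∎

The next lemma adapts Lemma 2 of Leblond et al. (2017).

**Lemma 5 (Memory).**

$$H_t\le\frac1m\sum_{u<t}\Big(1-\frac1m\Big)^{(t-u-2\tau-1)_+}Q_u+\Big(1-\frac1m\Big)^{(t-\tau)_+}H_0 .$$

*Proof.* Say that iteration $u$ *refreshes* $j$ if $i_u=j$ and $\epsilon_u=1$. Given $\mathcal F_u$, this has probability $1/m$.

Each coordinate of $\hat\alpha_j^t$ is either initial or was written by some $u<t$ that refreshes $j$. By bounded overlap, it can be initial only if no $u'<t-\tau$ refreshes $j$. It can come from $u$ only if no $u'$ with $u+\tau<u'<t-\tau$ refreshes $j$.

So $\sum_j\|\hat\alpha_j^t-\alpha_j^*\|^2$ is at most the sum of $\|\alpha_j^0-\alpha_j^*\|^2$ over the surviving initial rows, plus the sum of $\|q_u\|^2$ over the surviving refreshes $u$. The coin $\epsilon_u$ and all later draws are independent of $(q_u,i_u)$. Take expectations and divide by $n$. ∎

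*Proof of Theorem 1.* From $\kappa\Delta\ge1$ we get $\rho\tau\le\frac13a\eta\tau\Delta\le\frac1{1500}$. Therefore $\theta^{2\tau}\le1.01$ and $\rho\le1/(3m)$. Also $\eta m\le n$, because $\eta\tau\le1/(25\Delta)\le n$.

**Recursive inequality.** We have $w_t=q_t-e_t$, where $e_t$ is the vector of Lemma 2 for $z_j=\hat\alpha_j^t-\alpha_j^*$. Conditioning on $\mathcal F_t$ gives

$$\mathbb E\langle w_t,\hat x_t-x^*\rangle=M_t,\qquad\mathbb E\|w_t\|^2\le2Q_t+2H_t .$$

The vector $\hat x_t-x_t$ is $\mathcal F_t$-measurable and $g_t=P_{i_t}g_t$. So Lemma 1 gives $\mathbb E\langle g_t,\hat x_t-x_t\rangle\le\sqrt{\Delta G_tR_t}$.

Finally, $\rho/(\eta\gamma)\le\mu/3$, and $\mu E_t\le2M_t+2\mu R_t$ by (3). Lemma 3 now yields

$$\frac{E_{t+1}-(1-\rho)E_t}{\eta\gamma}\le-\frac43M_t+4\gamma(Q_t+H_t)-\frac\gamma2G_t+2\sqrt{\Delta G_tR_t}+\frac23\mu R_t. \tag{4}$$

Fix $N$, and write $\Sigma[Y]=\sum_{t=0}^N\theta^tY_t$.

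**Memory terms.** Since $\theta/(1-\theta(1-1/m))=1/(1/m-\rho)\le3m/2$,

$$\sum_{k\ge1}\theta^k\Big(1-\frac1m\Big)^{(k-2\tau-1)_+}\le\theta^{2\tau}\Big(2\tau+\frac{3m}2\Big)\le4m .$$

In the same way, $\sum_{t\ge0}\theta^t(1-1/m)^{(t-\tau)_+}\le4m$. Lemma 5 gives $\Sigma[H]\le4\Sigma[Q]+4mH_0$. With (3) and $20\gamma L\le1$,

$$4\gamma\,\Sigma[Q+H]\le\Sigma[M]+16\gamma mH_0 .$$

**Asynchrony terms.** Put $\omega=\theta^{\tau/2}\eta(\sqrt{\tau\Delta}+\tau\Delta)$. Since $\eta\le1$ and $\eta\tau\Delta\le1/25$, we have $\omega\le1.01(\frac15+\frac1{25})<0.243$. Lemma 4 gives $\Delta\,\Sigma[R]\le\gamma^2\omega^2\,\Sigma[G]$. By Cauchy–Schwarz and $\mu\le L\Delta$,

$$2\,\Sigma\big[\sqrt{\Delta GR}\big]+\tfrac23\mu\,\Sigma[R]\le\big(2\omega+\tfrac23a\omega^2\big)\gamma\,\Sigma[G]\le\tfrac\gamma2\,\Sigma[G].$$

**Conclusion.** Multiply (4) by $\eta\gamma\theta^t$ and sum. The left side telescopes, and we obtain

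$$\theta^NE_{N+1}+\frac{\eta\gamma}3\Sigma[M]\le(1-\rho)E_0+16\eta\gamma^2mH_0\le(1-\rho)C_0 .$$

The last step uses $\eta m\le n$ and $16\gamma^2\le1/(25L^2)\le(1-\rho)/(5L^2)$. The first term on the left gives the bound on $x_t$. The second gives the bound on $\hat x_t$, because $\Sigma[M]\ge\theta^N\mu\,\mathbb E\|\hat x_N-x^*\|^2$. ∎

## Appendix C. Proof of Theorem 2

Let $k=n\Delta$. Put $f_i=0$ for $i>k$, and for $i\le k$ put

$$f_i(x)=\frac L2[x]_1^2+\frac\mu{2\Delta}[x]_2^2+\frac\mu{2\Delta}\big([x]_3-\mathbf 1\{i=1\}\big)^2 .$$

Each coordinate is a block. Since $\mu/\Delta\le L$, the problem has the required parameters, and $x^*=(0,0,1/k)$. Start from $x_0=(1,1,0)$ and $\alpha^0=0$. The three coordinates evolve separately.

We use two schedules. One is sequential. In the other, the *round schedule*, $\tau+1$ cores all read, then all draw, then all write, and this repeats. The number $X$ of indices $i\le k$ in a round is $\mathrm{Binomial}(\tau+1,\Delta)$ and is independent of earlier rounds. A direct computation gives

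$$\psi(\lambda):=\mathbb E(1-\lambda X)^2=1+\lambda(\tau+1)\Delta\,\big(\lambda(1+\tau\Delta)-2\big).$$

**(i)** Let $h$ be the indicator of $\{[x]_2=0\}$, which leaves $x^*$ unchanged. An iteration with $i\le k$ adds $-\eta[\hat x]_2$ to the second coordinate, whatever $\gamma$ is. A round therefore multiplies this coordinate by $1-\eta X$. After $r$ rounds its second moment is $\psi(\eta)^r$, and the claim follows.

**(ii)** Put $\Gamma=\kappa(1+\tau\Delta)$. We use $1-y\ge\exp(-2y)$ for $0\le y\le1/2$.

*Case 1: $\eta\gamma L(1+\tau\Delta)\ge2$.* Use the round schedule. Conditionally on $i\le k$, the term $-\hat\alpha_i+D_i\frac1n\sum_j\hat\alpha_j$ has mean zero. So, given the past and $X$, the first coordinate after a round has mean $(1-\eta\gamma LX)$ times its value before the round. By Jensen's inequality, each round multiplies its second moment by at least $\psi(\eta\gamma L)\ge1$. The error stays at least $1$.

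*Case 2: $\Gamma\le2n$.* Use the sequential schedule. The third coordinate of $x$ and of every $\alpha_j$ stays zero until index $1$ is drawn. The error is thus at least

$$k^{-2}(1-1/n)^t\ge n^{-2}\exp(-2t/n)\ge n^{-2}\exp\big(-6t/(n+\Gamma)\big).$$

*Case 3: otherwise.* Now $\eta\gamma\mu<2/\Gamma<1/2$. Under the sequential schedule, unbiasedness gives $\mathbb E[x_t]_2=(1-\eta\gamma\mu)^t$. The error is at least $\exp(-8t/\Gamma)\ge\exp(-12t/(n+\Gamma))$. ∎

## Appendix D. Proof of Theorem 3

### D.1 Proof outline

We stop the process before too many overlapping iterations can share a block or an index. Until then, the staleness can be bounded along every path. We then compare each read with the state $\tau$ iterations earlier, which is independent of the new index. The resulting bias is small because the memory moves slowly.

Throughout, $\lesssim$ and $O(\cdot)$ hide absolute constants that do not depend on $c\le1/2$. The parameters satisfy

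$$\eta K=c,\quad\pi J\le c,\quad\frac{\pi\kappa K}n\le c,\quad\frac{\rho n}\pi=c,\quad\frac\rho\eta\le\frac c\kappa,\quad\rho\tau\le c^2. \tag{5}$$

The last inequality uses $\tau\le\kappa\tau\Delta\le\kappa K$. In particular $\theta^\tau\le2$.

### D.2 Detailed proof

**Stopping.** Let $\sigma$ be the first $t<N$ such that, among the iterations in $[t-2\tau,t)$, some block belongs to at least $K$ of the sets $T_{i_u}$ or some index occurs at least $J$ times. Put $\sigma=N$ if there is no such $t$. Then $\{t<\sigma\}\in\mathcal F_t$. Let $\Omega=\{\sigma=N\}$. The bound on $\mathbb P(\Omega^c)$ is a union bound, using $\binom{2\tau}k\le(6\tau/k)^k$.

Keep the order of operations of the actual execution, but set all increments of the iterations $t\ge\sigma$ to zero. This changes nothing on $\Omega$. From now on we work with the modified execution.

Let $\alpha^t$ be the table after the increments of the iterations $u<t$, and let $s_t$ be its average. A tilde denotes the value at time $(t-\tau)_+$, as in $\tilde x_t=x_{(t-\tau)_+}$. The iterations $u<t-\tau$ end before $i_t$ is drawn. So $\tilde x_t$, $\tilde\alpha^t$ and $\tilde s_t$ are $\mathcal F_t$-measurable.

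Set $\hat x_t=\tilde x_t$ outside $T_{i_t}$, and define

$$r_t=\hat x_t-\tilde x_t,\qquad b_t=D_{i_t}(\hat s_t-\tilde s_t),$$

$$\hat\beta_t=\hat\alpha^t_{i_t}-\alpha^*_{i_t},\qquad\beta_t=\alpha^t_{i_t}-\alpha^*_{i_t},\qquad\tilde\beta_t=\tilde\alpha^t_{i_t}-\alpha^*_{i_t}.$$

For sequences of random vectors put $\langle Y,Z\rangle_\theta=\mathbb E\sum_{t<\sigma}\theta^t\langle Y_t,Z_t\rangle$, with seminorm $\|\cdot\|_\theta$. We measure all errors against

$$\mathcal E=\gamma\big(\|g\|_\theta^2+\|q\|_\theta^2+\|\delta\|_\theta^2+\|\tilde\beta\|_\theta^2\big)+\mu\|\tilde x-x^*\|_\theta^2 .$$

**Overlap bounds.** For $t<\sigma$, let $I_t=\{u:0\le u<\sigma,\ 0<|u-t|\le\tau\}$. The read, virtual and tilde values of any shared coordinate differ only by increments of iterations in $I_t$. By the definition of $\sigma$, at most $K$ iterations in $I_t$ touch a given block, and at most $J$ have a given index.

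If each $y_u$ is supported in $T_{i_u}$, then

$$\Big\|P_{i_t}\sum_{u\in I_t}|y_u|\Big\|_\theta\le2K\|y\|_\theta,\qquad\Big\|\sum_{u\in I_t:\,i_u=i_t}|y_u|\Big\|_\theta\le2J\|y\|_\theta. \tag{6}$$

For the first bound, fix a block and apply Cauchy–Schwarz to the at most $K$ nonzero terms. Each $u$ is then counted for at most $K$ iterations $t\in I_u$, with weight $\theta^t\le2\theta^u$. The second bound is proved in the same way.

From (5), (6) and $d_B\le\kappa$ we get

$$\|r\|_\theta+\|P_{i_t}(\hat x_t-x_t)\|_\theta\lesssim c\gamma\|g\|_\theta,\qquad\|\hat\beta-\beta\|_\theta+\|\hat\beta-\tilde\beta\|_\theta+\|b\|_\theta\lesssim c\|\delta\|_\theta. \tag{7}$$

**The bias.** Decompose

$$w_t=q_t-e_t-(\hat\beta_t-\tilde\beta_t)+b_t,\qquad e_t=\tilde\beta_t-D_{i_t}\big(\tilde s_t-\nabla f(x^*)\big).$$

Put $z_t=\tilde x_t-x^*$. Lemma 2, applied conditionally on $\mathcal F_t$, gives $\langle e,z\rangle_\theta=0$ and $\|e\|_\theta\le\|\tilde\beta\|_\theta$.

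We have $|b_t|\le\frac\pi nD_{i_t}\sum_{u\in I_t}|\delta_u|$. Move $D_{i_t}$ to the other side of the inner product, and use (6), Lemma 1 and (5):

$$|\langle b,z\rangle_\theta|\le\frac{2\pi K}n\|\delta\|_\theta\,\|D_{i_t}z_t\|_\theta\le\frac{2c}{\sqrt\kappa}\|\delta\|_\theta\|z\|_\theta .$$

Next, let $\nu_t$ count the $u<N$ with $0<|u-t|\le\tau$ and $i_u=i_t$. We have $\|\hat\beta_t-\tilde\beta_t\|\le\pi\sum_{u\in I_t:\,i_u=i_t}\|\delta_u\|$. Cauchy–Schwarz over the pairs $(t,u)$ gives

$$|\langle\hat\beta-\tilde\beta,z\rangle_\theta|\le\pi\sqrt{2J}\,\|\delta\|_\theta\,\big\|\sqrt{\nu_t}\,P_{i_t}z_t\big\|_\theta .$$

On $\{t<\sigma\}$, treating $u<t$ and $u>t$ separately,

$$\mathbb E\big[\nu_t\|P_{i_t}z_t\|^2\mid\mathcal F_t\big]\le\frac1n\sum_{u=(t-\tau)_+}^{t-1}\|P_{i_u}z_t\|^2+\frac{\tau\Delta}n\|z_t\|^2\le\frac{2K}n\|z_t\|^2 .$$

By (5), $\pi^2JK/n\le c^2/\kappa$. So $|\langle\hat\beta-\tilde\beta,z\rangle_\theta|$ is also at most $2c\,\kappa^{-1/2}\|\delta\|_\theta\|z\|_\theta$.

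Since $1/\kappa=20\gamma\mu$, both bias terms are $O(c\mathcal E)$. Writing $\hat x-x^*=z+r$ and using (7), we conclude that

$$\langle w,\hat x-x^*\rangle_\theta=\langle q,\hat x-x^*\rangle_\theta+O(c\mathcal E),\qquad2\gamma\|w\|_\theta^2\le4\gamma\|q\|_\theta^2+4\gamma\|\tilde\beta\|_\theta^2+O(c\mathcal E). \tag{8}$$

**Strong convexity.** Write $B=B_{f_{i_t}}$. By smoothness, Young's inequality and (2),

$$B(\tilde x_t,x^*)\le B(\hat x_t,x^*)+\frac{\|q_t\|^2}{2L}+L\|r_t\|^2\le\langle q_t,\hat x_t-x^*\rangle+L\|r_t\|^2 .$$

Given $\mathcal F_t$, the left side has mean $B_f(\tilde x_t,x^*)\ge\frac\mu2\|z_t\|^2$. We also have $\langle q_t,\hat x_t-x^*\rangle\ge\|q_t\|^2/L=20\gamma\|q_t\|^2$. Adding the two bounds and using (7),

$$2\langle q,\hat x-x^*\rangle_\theta\ge20\gamma\|q\|_\theta^2+\frac\mu2\|z\|_\theta^2-O(c\mathcal E). \tag{9}$$

**Lyapunov function.** Put

$$A_t=\sum_j\|\alpha_j^t-\alpha_j^*\|^2,\qquad V_t=\frac{\|x_t-x^*\|^2}{\eta\gamma}+\frac{5\gamma}\pi A_t .$$

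Since $q_t=\delta_t+\hat\beta_t$, for $t<\sigma$ we have

$$\frac{A_{t+1}-A_t}\pi=\|q_t\|^2-\|\hat\beta_t\|^2-(1-\pi)\|\delta_t\|^2+2\langle\delta_t,\beta_t-\hat\beta_t\rangle .$$

Combine this identity with Lemma 3, (7), (8), (9) and $\pi\le c$:

$$\begin{aligned}\mathbb E\sum_{t<\sigma}\theta^t(V_{t+1}-V_t)&\le-11\gamma\|q\|_\theta^2-\gamma\|\tilde\beta\|_\theta^2-5\gamma\|\delta\|_\theta^2-\frac\gamma2\|g\|_\theta^2-\frac\mu2\|z\|_\theta^2+O(c\mathcal E)\\&\le-\tfrac12\mathcal E+O(c\mathcal E).\end{aligned} \tag{10}$$

It remains to bound $V_t$ itself. For $t<\sigma$, with sums over $(t-\tau)_+\le u<t$, Cauchy–Schwarz in each block and each row gives

$$\|x_t-x^*\|^2\le2\|z_t\|^2+2\eta^2\gamma^2K\sum_u\|g_u\|^2,\qquad A_t\le2\tilde A_t+2\pi^2J\sum_u\|\delta_u\|^2 .$$

Moreover $\tilde A_t=n\,\mathbb E[\|\tilde\beta_t\|^2\mid\mathcal F_t]$. Hence, by (5),

$$\rho\,\mathbb E\sum_{t<\sigma}\theta^tV_t\lesssim\frac\rho{\eta\gamma}\|z\|_\theta^2+\frac{\rho n}\pi\gamma\|\tilde\beta\|_\theta^2+\rho\tau\gamma\big(\eta K\|g\|_\theta^2+\pi J\|\delta\|_\theta^2\big)\lesssim c\,\mathcal E. \tag{11}$$

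For a small enough absolute constant $c$, the sum of (10) and (11) is nonpositive. Its left side telescopes to $\theta^{-1}(\mathbb E[\theta^\sigma V_\sigma]-V_0)$. Therefore

$$\theta^N\,\mathbb E\big[\mathbf 1_\Omega\|x_N-x^*\|^2\big]\le\eta\gamma V_0\le(J+\kappa)C_0,$$

where the last step uses $\eta/\pi=\max\{J/K,\kappa/n\}$. ∎

## Appendix E. Proof of Theorem 4

The problem has a coordinate for each set of $\tau-1$ samples. The scheduler steers the error onto a coordinate shared by the iterations in progress, and lets them amplify it.

**The problem.** Put $R=\tau-1$, and let $d$ be the least power of two with $d\ge\binom nR$. Let $A$ consist of $\binom nR$ columns of a normalized $d\times d$ Hadamard matrix. Its columns $A_U$ are indexed by the $R$-subsets $U$ of $\{1,\dots,n\}$. They are orthonormal, with entries $\pm d^{-1/2}$.

The variable $x$ has a scalar $y_U$ for each $R$-subset $U$, and a vector $z_W\in\mathbb R^d$ for each subset $W$ of size one or two. Thus $p\le n^{\tau+2}$. Each coordinate is a block. Let $y^{(i)}$ be $y$ with the entries $U\not\ni i$ set to zero, and define

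$$f_i(x)=\frac L4\|y^{(i)}\|^2+\frac L4\sum_{W\ni i}\|z_W\|^2+\frac L{4\sqrt n}\sum_{W\ni i}\langle z_W,Ay^{(i)}\rangle .$$

There are $n$ sets $W\ni i$, so the last term is at most $\frac L8\|P_ix\|^2$ in absolute value. On $T_i$, the Hessian of $f_i$ therefore has eigenvalues in $[L/4,3L/4]$. It follows that $\kappa\le4n$, $\Delta=R/n$ and $x^*=0$. Start from $y=0$, all entries of $z$ equal to $1$, and zero memory.

Put $a=\eta\gamma L/2$ and $b=a/(2\sqrt n)$. Apart from memory terms, an iteration with index $i\in U\cap W$ adds

$$-a\hat y_U-b\sum_{W'\ni i}\langle A_U,\hat z_{W'}\rangle\ \text{ to }y_U,\qquad-a\hat z_W-bA\hat y^{(i)}\ \text{ to }z_W. \tag{12}$$

Let $k=\lceil3/a\rceil$ and $\ell=\lfloor(R-2)/k\rfloor$. With $a_0=\min\{1,a\}$, the hypotheses give $a_0\tau\ge40\log_2n$, and hence $a\ge1/n$. Since $k\le4/a_0$,

$$\ell\ge\frac{a_0\tau}4-2\ge5+3\log_2n,\qquad\text{so}\qquad2^{\ell-2}b^2\ge2. \tag{13}$$

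**The schedule.** Round $r\ge0$ consists of the iterations $rR+1,\dots,(r+1)R$. Call the first of them the *receiver* and the last the *sender*. From the others, form $\ell$ groups of size $k$, possibly with some left over. Iteration $0$ is the initial sender.

At the start of round $r$, the previous sender has read but not written, and all earlier iterations have ended. The receiver has drawn its index but not read. Let $W$ be the set of the indices of these two iterations. Let $\xi$ be the previous sender's pending increment to $z_W$, and put $Z_r=d^{-1/2}\|\xi\|_1$. By (12), $Z_0=a\sqrt d>0$.

Let all iterations up to $(r+1)R+1=rR+\tau$ draw their indices. This respects the overlap bound. Choose $U$ containing all indices of the round, and proceed as follows.

1. The iterations of the round do all their reads, with two exceptions. The receiver postpones $z_W$, and the groups and the sender postpone $y_U$.
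2. The previous sender writes. The receiver reads each coordinate $l$ of $z_W$ either before or after the write to it. In one option it sees exactly the writes with $A_{lU}\xi_l>0$. In the other it sees exactly those with $A_{lU}\xi_l<0$. The receiver then writes.
3. The groups run one after another. All members of a group read $y_U$, and then all write.
4. The sender reads $y_U$ either just before or just after the writes of the last group. The leftover iterations then write.

**Growth.** By (12), the two options in step 2 give values of $y_U$ that differ by $b\sum_l|A_{lU}\xi_l|=bZ_r$.

Everything the groups read, other than $y_U$, was fixed in step 1. So each group multiplies this difference by $1-ka$, where $ka\ge3$. The total increments of the last group to $y_U$ under the two options then differ by

$$ka\,|1-ka|^{\ell-1}bZ_r\ge2^\ell bZ_r .$$

The scheduler picks an option for which this increment $Y$ satisfies $|Y|\ge2^{\ell-1}bZ_r$. It can do so because all the indices of the round are already drawn.

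Let $W'$ be the set of the indices of the sender and the next receiver. Both are already drawn. The two options in step 4 give increments to $z_{W'}$ that differ by $bYA_U$, a vector of $\ell_1$ norm $b|Y|\sqrt d$. For one of the two options, by (13),

$$Z_{r+1}\ge\tfrac12b|Y|\ge2^{\ell-2}b^2Z_r\ge2Z_r .$$

Thus $\|x_{rR+1}-x_{rR}\|\ge Z_r\ge2^rZ_0$ for every sequence of indices. The increments written to $x$ are unbounded, and so are the virtual iterates and the shared vector. ∎
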